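\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\dbar}{\partial_{\overline{\tau}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Weight two forms and Mathieu moonshine]{Weight two modular forms and the Maass-Jacobi forms of Mathieu moonshine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Duncan, and Rolen showed that the semi-holomorphic Maass-Jacobi forms of Mathieu moonshine are characterized by their levels, multipliers, and principal parts. We give a short proof that can be checked by hand. It needs no classification of modular forms of weight one half, because the calculation in weight two that finds the principal parts also yields uniqueness.
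\end{abstract}

\maketitle

\section{Introduction and statement of results}

Mathieu moonshine began when Eguchi, Ooguri, and Tachikawa \cite{EOT} recognized dimensions of representations of the sporadic group $M_{24}$ among the coefficients of a mock modular form
\[
H(\tau)=-2q^{-\frac18}+90q^{\frac78}+462q^{\frac{15}8}+1540q^{\frac{23}8}+\cdots\qquad\left(q:=e^{2\pi i\tau}\right)
\]
arising from the elliptic genus of a K3 surface. Companion series $H_g$, one for each $g\in M_{24}$, were found in \cite{Cheng,EH,GHV1,GHV2}, and Gannon \cite{Gannon} showed that they come from a graded $M_{24}$-module.

Bringmann, Duncan, and Rolen \cite{BDR} converted each $H_g$ into a semi-holomorphic Maass-Jacobi form $\phi_g$, whose definition is recalled in \S\ref{sec:M24}. Their main theorem describes $\phi_g$ by means of the theta function
\[
\vartheta^{(1)}_{1,2}(\tau;z):=\sum_{\lambda\in\Z}q^{2\lambda^2}\zeta^{4\lambda}\left(\zeta q^{\lambda}-\zeta^{-1}q^{-\lambda}\right)\qquad\left(\zeta:=e^{2\pi iz}\right).
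\]

\begin{theorem}[{\cite[Theorem 1.1]{BDR}}]\label{thm:main}
Let $g\in M_{24}$, and let $\phi$ be a semi-holomorphic Maass-Jacobi form of weight one and index two whose level and multiplier are those of $\phi_g$. Then $\phi=\phi_g$ if and only if $\phi$ has principal part $2\vartheta^{(1)}_{1,2}$ at the infinite cusp and principal part zero at every other cusp.
\end{theorem}

Here, as in the proof in \cite{BDR} (see Proposition 5.2 there), shadows are understood to be cusp forms. Remark \ref{rem:shadow} shows that the statement requires this convention.

The original proof has two independent halves. The principal parts of the $\phi_g$ are read from a table of $66$ cusp expansions of certain weight two forms $T_g$. Uniqueness is then reduced, by a pairing of Bruinier-Funke type, to the vanishing of the space $J_{1,2}(N)$ of holomorphic Jacobi forms for nineteen levels $N$, and this is settled by a computer calculation in weight $1/2$. Cheng, Duncan, and Harvey \cite{CDH} and Li and Wang \cite{LW} later proved general vanishing theorems for Jacobi forms of weight one. These can replace the computer calculation, but they rest on the Serre-Stark theorem \cite{SS} and on the decomposition of Weil representations, and they leave the first half as it was.

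The proof given here treats both halves at once, in weight two and on the curve $X_0(n)$, where $n$ is the order of $g$. If $g$ has a fixed point among the $24$ points permuted by $M_{24}$, then one M\"obius inversion gives the constant term of $T_g$ at every cusp. At most two further coefficients matter. The cuspidal part of $T_g$ cancels them, and since these same coefficients determine a cusp form, uniqueness follows. If $g$ has no fixed point, then $T_g$ is an eta quotient, with one exception. Its orders at the cusps are large enough to give the stated principal parts, and small enough to leave no room for a second solution. Apart from Stokes' theorem, the tools are classical transformation laws, the valence formula, and the genera of a few curves $X_0(n)$.

Several ingredients are borrowed. The passage to one variable is the theta decomposition of \cite{EZ}. Lemma \ref{lem:stokes} is the argument of Bruinier and Funke \cite[Proposition 3.5]{BF}, which serves the same purpose in \cite{BDR,CDH}. The uniform expression \eqref{eq:Tg} appears in recent work of Pavlovic and Zwegers \cite[\S5]{PZ}, who also compute constant terms at the cusps. The closest precedent for the uniqueness argument is due to Cheng and Duncan \cite{CD1,CD2}, who determine the possible shadows in weight $3/2$. The idea of dividing by a known form and then appealing to the genus is used in \cite[\S3]{CD2}, and for elements with a fixed point, Proposition \ref{prop:two}(ii) below is the Riemann-Roch dual of a lemma proved there. We do not need to determine the spaces of shadows, and we prove each of the borrowed statements that we use.

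In \S\ref{sec:MJ} we recall Maass-Jacobi forms and reduce them to functions of one variable. Section \ref{sec:two} contains the calculation in weight two. In \S\ref{sec:M24} we define the $\phi_g$ and deduce Theorem \ref{thm:main}.

\section{Maass-Jacobi forms, shadows, and principal parts}\label{sec:MJ}

\subsection{Maass-Jacobi forms}
Write $\tau=u+iv$ and $z=x+iy$. All $O$-estimates refer to $v\to\infty$. For $\gamma=\mat abcd\in\SL_2(\Z)$, put
\[
(f|\gamma)(\tau):=\frac{f(\gamma\tau)}{(c\tau+d)^2},\qquad
(\phi|_{1,2}\gamma)(\tau;z):=\frac{e^{-\frac{4\pi icz^2}{c\tau+d}}}{c\tau+d}\,\phi\left(\gamma\tau;\frac z{c\tau+d}\right).
\]
Let $\rho$ be a character of $\Gamma_0(n)$ of finite order with $\rho(-I)=1$. In weight one and index two, the definition of \cite{BR,BDR} reads as follows.

\begin{definition}
A semi-holomorphic Maass-Jacobi form of level $n$ and multiplier $\rho$ is a smooth function $\phi\colon\HH\times\C\to\C$, holomorphic in $z$, with these properties.
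\begin{enumerate}
\item We have $\phi(\tau;z+\lambda\tau+\lambda')=q^{-2\lambda^2}\zeta^{-4\lambda}\phi(\tau;z)$ for $\lambda,\lambda'\in\Z$, and $\rho(\gamma)\,\phi|_{1,2}\gamma=\phi$ for $\gamma\in\Gamma_0(n)$.
\item The function $\phi$ is annihilated by the Casimir operator, which on functions holomorphic in $z$ is
\[
C:=8v^2\dbar\left(\partial_\tau-\frac1{16\pi i}\partial_z^2\right)-2iv\dbar.
\]
\item For each $\gamma\in\SL_2(\Z)$ there is an $A>0$ with $\phi|_{1,2}\gamma=O\big(e^{Av}e^{4\pi y^2/v}\big)$.
\end{enumerate}
\end{definition}

Let $\eta$ be the Dedekind eta function, and set
\[
\Theta(\tau;z):=q^{\frac18}\vartheta^{(1)}_{1,2}(\tau;z)=\sum_{r\in\Z}\left(\frac{-4}r\right)q^{\frac{r^2}8}\zeta^r.
\]
Up to a constant, this is Jacobi's odd theta function evaluated at $2z$. By its classical transformation law, $\Theta/\eta^3$ is invariant under the full Jacobi group in weight $-1$ and index two.

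\begin{lemma}\label{lem:theta}
Every $\phi$ as above has the form $F(\tau)\Theta(\tau;z)$. For $\gamma\in\SL_2(\Z)$ we have
\[
\phi|_{1,2}\gamma=F_\gamma\Theta,\qquad\text{where}\quad \eta^3F_\gamma=\left(\eta^3F\right)\big|\gamma.
\]
The functions $G_\gamma:=v^{1/2}\,\overline{\dbar F_\gamma}$ are holomorphic. With $G:=G_I$, the pullback of $FG\,d\tau$ under $\gamma$ is $F_\gamma G_\gamma\,d\tau$.
\end{lemma}

\begin{proof}
The first law in (1) shows that $\phi=\sum_{r\in\Z}\psi_r(\tau)q^{r^2/8}\zeta^r$, where $\psi_r$ depends only on $r$ modulo $4$. The second, for $\gamma=-I$, shows that $\psi_{-r}=-\psi_r$. So $\phi=F\Theta$ with $F=\psi_1$. The formula for $F_\gamma$ follows from the invariance of $\Theta/\eta^3$.

Since $\partial_z^2\Theta=16\pi i\,\partial_\tau\Theta$, we have
\[
0=C(F\Theta)=8v^{\frac32}\,\partial_\tau\left(v^{\frac12}\dbar F\right)\Theta,
\]
so $G$ is holomorphic. The transformation law of $\eta$ gives $F(\gamma\tau)=\kappa(c\tau+d)^{1/2}F_\gamma(\tau)$ for a constant $\kappa$ of modulus one. Applying $\dbar$ and conjugating, we get $G(\gamma\tau)=\overline\kappa(c\tau+d)^{3/2}G_\gamma(\tau)$. The remaining claims follow from these two identities.
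\end{proof}

\subsection{Shadows and principal parts}
Thus $F$ is a harmonic Maass form of weight $1/2$, and $G$ is its shadow up to a constant factor. Our standing convention is that $G$ is a cusp form, so that every $G_\gamma$ decays exponentially. The operator $\xi_{1,2}$ of \cite{BDR} sends $\phi$ to $-2i\overline G\Theta$, so this is the condition marked there by the superscript ``cusp''. The Fourier expansion of $F_\gamma$ then has the usual shape \cite[\S3]{BF}
\[
F_\gamma(\tau)=\sum_{\nu\gg-\infty}c^+_\gamma(\nu)q^\nu+\sum_{\nu<0}c^-_\gamma(\nu)\,\Gamma\left(\tfrac12,4\pi|\nu|v\right)q^\nu.
\]
The exponents $\nu$ are rational with bounded denominator, and the second sum decays exponentially.

The principal part of $\phi$ at the cusp $\gamma\infty$ consists of the holomorphic terms $q^k\zeta^r$ of $\phi|_{1,2}\gamma$ whose discriminant $r^2-8k$ is positive. Every term of $q^\nu\Theta$ has discriminant $-8\nu$, so the principal part is $\Theta\sum_{\nu<0}c_\gamma^+(\nu)q^\nu$. Therefore
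\begin{equation}\label{eq:pp}
\begin{aligned}
\text{the principal part at $\gamma\infty$ is $0$}&\iff F_\gamma=O(1),\\
\text{the principal part at $\infty$ is $2\vartheta^{(1)}_{1,2}$}&\iff F=2q^{-\frac18}+O(1).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:stokes}
If all principal parts of $F\Theta$ vanish, then $F$ is holomorphic.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:theta} and $|\rho|=1$, the form $\omega:=FG\,d\tau$ is invariant under $\Gamma_0(n)$, and
\[
d\omega=2i\,v^{\frac12}\left|\dbar F\right|^2du\wedge dv.
\]
Apply Stokes' theorem to a fundamental domain for $\Gamma_0(n)$, truncated at height $Y$ at each cusp. The paired sides cancel. A cusp $\gamma\infty$ of width $w$ contributes $\pm\int_{iY}^{w+iY}F_\gamma G_\gamma\,d\tau$. This tends to zero as $Y\to\infty$, because $F_\gamma$ is bounded and $G_\gamma$ decays. Hence the integral of $v^{1/2}|\dbar F|^2$ over the fundamental domain is zero.
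\end{proof}

\section{Modular forms of weight two}\label{sec:two}

Regard $g\in M_{24}$ as a permutation of $24$ points. Let $n$ be its order, $h$ the length of its shortest cycle, and $\chi(g)$ its number of fixed points. Define the character $\rho_g(\gamma):=e^{-2\pi icd/(nh)}$ of $\Gamma_0(n)$. Let $M_2(g)$ be the space of holomorphic modular forms $f$ of weight two with $\rho_g(\gamma)f|\gamma=f$ for all $\gamma\in\Gamma_0(n)$.

The functions of Mathieu moonshine are defined through explicit forms $T_g\in M_2(g)$, found in \cite{Cheng,EH,GHV1,GHV2} and listed in \cite[Table 1]{BDR}. They are written out in \eqref{eq:Tg}, Table \ref{tab:eta}, and \eqref{eq:T21} below. This section proves the following statement about them.

\begin{proposition}\label{prop:two}
Let $g\in M_{24}$.
\begin{enumerate}
\item[(i)] We have $T_g=2-\frac{\chi(g)}{12}+O(q)$, and $T_g|\gamma=-\frac{\chi(g)}{12}+O\big(q^{1/8}\big)$ for all $\gamma\in\SL_2(\Z)$ outside $\Gamma_0(n)$.
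\item[(ii)] If $f\in M_2(g)$ and $f|\gamma=O\big(q^{1/8}\big)$ for all $\gamma\in\SL_2(\Z)$, then $f=0$.
\end{enumerate}
\end{proposition}

In (i) it suffices to treat one $\gamma$ for each cusp. Recall that the cusp $\gamma\infty$ has width $w=n/\gcd(c^2,n)$, and that $q^{1/w}$ is a local coordinate there. Recall also that $X_0(n)$ has genus zero for $n\le8$, genus one for $n=11,14,15,21$, and genus two for $n=23$, and that the genus is the dimension of the space $S_2(\Gamma_0(n))$ of cusp forms \cite[Chapter 3]{DS}.

The $T_g$ are built from the functions $\eta(m\tau)$ and
\[
\Lambda_m(\tau):=\frac{m^2E_2(m\tau)-mE_2(\tau)}{24},\qquad E_2(\tau):=1-24\sum_{k\ge1}\sigma_1(k)q^k.
\]
Put $\delta:=\gcd(c,m)$. Row reduction gives $\mat m001\gamma=\gamma'\mat\delta j0{m/\delta}$ with $\gamma'\in\SL_2(\Z)$ and $j\in\Z$. Thus $m\gamma\tau=\gamma'\tau_m$, where $\tau_m:=(\delta^2\tau+\delta j)/m$. The modularity of $\eta$ and of $E_2-\frac3{\pi v}$ now gives the standard formulas
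\begin{align}
\eta(m\gamma\tau)&=K\,(c\tau+d)^{\frac12}\eta(\tau_m)\qquad\text{($K$ a non-zero constant)},\label{eq:eta}\\
(\Lambda_m|\gamma)(\tau)&=\frac{\delta^2E_2(\tau_m)-mE_2(\tau)}{24}.\label{eq:Lambda}
\end{align}
For $\gamma=S:=\mat0{-1}10$ we may take $\tau_m=\tau/m$.

\subsection{Elements with a fixed point}
Here $\rho_g$ is trivial and $n\in\{1,\dots,8,11,14,15,23\}$. Let $\mu$ be the M\"obius function, and put $J_k(n):=\sum_{m|n}\mu(n/m)m^k$. The twelve corresponding entries of \cite[Table 1]{BDR} are, term by term,
\begin{equation}\label{eq:Tg}
\chi(g)=\frac{24J_1(n)}{J_2(n)},\qquad
T_g=\frac{48}{J_2(n)}\Bigg(\sum_{m|n}\mu\left(\frac nm\right)\Lambda_m-nf_n\Bigg)
\end{equation}
(compare \cite{Mukai} and \cite[\S5]{PZ}). The cusp form $f_n\in S_2(\Gamma_0(n))$ is zero for $n\le8$. The forms
\begin{gather*}
f_{11}=\eta(\tau)^2\eta(11\tau)^2,\qquad f_{14}=\eta(\tau)\eta(2\tau)\eta(7\tau)\eta(14\tau),\\
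f_{15}=\eta(\tau)\eta(3\tau)\eta(5\tau)\eta(15\tau)
\end{gather*}
are all $q+O(q^2)$. Finally, $f_{23}=q+3q^2+O(q^3)$ is the form written $f_{23,a}+3f_{23,b}$ in \cite{BDR}.

For $n=11,14,15$, the form $f_n$ spans $S_2(\Gamma_0(n))$. For $n=23$, consider the classical weight one forms
\[
\alpha(\tau):=\eta(\tau)\eta(23\tau),\qquad\theta(\tau):=\sum_{r,s\in\Z}q^{r^2+rs+6s^2},
\]
both of level $23$ and character $\left(\frac{\cdot}{23}\right)$. Then $\alpha\theta=q+\cdots$ and $\alpha^2=q^2+\cdots$ form a basis of $S_2(\Gamma_0(23))$. In all four cases, therefore, a cusp form $f$ is determined by its coefficients of $q^k$ with $k<n/8$. Moreover,
\begin{equation}\label{eq:fricke}
(f|S)(\tau)=-\frac1nf\left(\frac\tau n\right).
\end{equation}
Indeed, this holds for the basis elements, since $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$ and $\theta(-1/\tau)=-i\tau\,\theta(\tau/23)/\sqrt{23}$.

\begin{proof}[Proof of Proposition \ref{prop:two} when $\chi(g)\neq0$]
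Since $\gcd(c,m)^2=\sum_{k|m,\,k|c}J_2(k)$, M\"obius inversion shows that $\sum_{m|n}\mu(n/m)\gcd(c,m)^2$ equals $J_2(n)$ if $n\mid c$, and equals zero otherwise. By \eqref{eq:Lambda} and \eqref{eq:Tg}, the constant term of $T_g|\gamma$ is therefore
\[
\frac2{J_2(n)}\sum_{m|n}\mu\left(\frac nm\right)\left(\gcd(c,m)^2-m\right)=
\begin{cases}
2-\frac{\chi(g)}{12}&\text{if }n\mid c,\\
-\frac{\chi(g)}{12}&\text{otherwise.}
\end{cases}
\]
As $T_g|\gamma$ is a power series in $q^{1/w}$, this proves (i) at every cusp of width $w\le8$.

The only wider cusp is $0$, for $n=11,14,15,23$. The proper divisors of these $n$ are at most $7$, so \eqref{eq:Lambda} and \eqref{eq:fricke} give
\[
T_g|S=-\frac{\chi(g)}{12}+\frac{48}{J_2(n)}\Bigg(f_n\left(\frac\tau n\right)-\sum_{1\le k<n/8}\sigma_1(k)q^{\frac kn}\Bigg)+O\left(q^{\frac18}\right).
\]
The bracket is $O(q^{1/8})$, because $\sigma_1(1)=1$ and $\sigma_1(2)=3$. This proves (i).

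A form $f$ as in (ii) is a cusp form, so it vanishes if $n\le8$. For the other four $n$, equation \eqref{eq:fricke} gives $f(\tau/n)=O(q^{1/8})$. Thus the coefficients of $q^k$ in $f$ vanish for $k<n/8$, and $f=0$.
\end{proof}

\subsection{Elements without a fixed point}
Suppose that $\chi(g)=0$ and, to begin with, that $n\ne21$. Then $T_g=2\prod_{m|n}\eta(m\tau)^{r_m}$, with the symbol $\prod m^{r_m}$ shown in Table \ref{tab:eta}. By \eqref{eq:eta}, the leading exponent of $T_g|\gamma$ is
\begin{equation}\label{eq:order}
\frac18+\frac{\ell(c)}{24w},\qquad\text{where}\quad
\ell(c):=w\Bigg(\sum_{m|n}r_m\frac{\gcd(c,m)^2}m-3\Bigg).
\end{equation}
This is the familiar formula for the order of an eta quotient \cite{Ligozat}. It depends on $c$ only through $\gcd(c,n)$, and the table gives $\ell(c)$ for each proper divisor $c$ of $n$. All that matters is that
\begin{equation}\label{eq:window}
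0\le\ell(c)<24.
\end{equation}

\begin{table}[ht]
\caption{The eta quotients $T_g/2$ and the integers $\ell(c)$}\label{tab:eta}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{rccl|cccccc}
$[g]$&$n$&$h$&$\prod m^{r_m}$&$\ell(1)$&$\ell(2)$&$\ell(3)$&$\ell(4)$&$\ell(5)$&$\ell(6)$\\ \hline
$2B$&2&2&$1^8\,2^{-4}$&6&&&&&\\
$3B$&3&3&$1^6\,3^{-2}$&7&&&&&\\
$4A$&4&2&$2^8\,4^{-4}$&0&9&&&&\\
$4C$&4&4&$1^4\,2^2\,4^{-2}$&6&3&&&&\\
$6B$&6&6&$1^2\,2^2\,3^2\,6^{-2}$&2&7&6&&&\\
$10A$&10&2&$1^3\,2^1\,5^1\,10^{-1}$&6&9&&&6&\\
$12A$&12&2&$1^3\,2^{-1}\,3^{-1}\,4^2\,6^3\,12^{-2}$&0&3&0&15&&9\\
$12B$&12&12&$1^4\,2^{-1}\,4^1\,6^1\,12^{-1}$&10&1&6&7&&3
\end{tabular}
\end{table}

\begin{proof}[Proof of Proposition \ref{prop:two} when $\chi(g)=0$ and $n\ne21$]
Since $\sum mr_m=0$, we have $T_g=2+O(q)$. The rest of (i) is the lower bound in \eqref{eq:window}.

For $f$ as in (ii), the quotient $f/T_g$ is a meromorphic function on $X_0(n)$. It vanishes at the infinite cusp, and it has no pole in $\HH$ because $\eta$ has no zero there. At any other cusp its order in $q^{1/w}$ is an integer which is at least $-\ell(c)/24$. By the upper bound in \eqref{eq:window}, this integer is non-negative. So $f/T_g$ is constant, and the constant is zero.
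\end{proof}

For the classes $21A$ and $21B$ we have $h=3$ and
\begin{equation}\label{eq:T21}
T_g(\tau)=\frac{7\beta(\tau)\beta(7\tau)-\beta(\tau)^2}3,\qquad
\beta(\tau):=\frac{\eta(\tau)^3}{\eta(3\tau)}=1+O(q).
\end{equation}
The group $\Gamma_0(21)$ has index $32$ in $\SL_2(\Z)$. Its non-infinite cusps are $0$, $\frac13$, and $\frac17$, of widths $21$, $7$, and $3$.

\begin{proof}[Proof of Proposition \ref{prop:two} when $n=21$]
Clearly $T_g=2+O(q)$. By \eqref{eq:order}, the leading exponents of $\beta(\tau)\beta(7\tau)$ at the cusps $0$ and $\frac17$ are $\frac8{63}$ and $\frac89$, and that of $\beta(\tau)^2$ is $\frac29$ at both. All of these exceed $\frac18$.

At the cusp $\frac13$, take $\gamma=\mat1031$. The transformation law of $\eta$ gives $\beta(\gamma\tau)=\kappa(3\tau+1)\beta(\tau)$ for a constant $\kappa$. With $\tau':=(\tau-2)/7$, we have $7\gamma\tau=\gamma\tau'+2$ and $3\tau'+1=(3\tau+1)/7$. Hence $7\beta(7\gamma\tau)=\kappa(3\tau+1)\beta(\tau')$, and
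\[
T_g|\gamma=\frac{\kappa^2}3\,\beta(\tau)\big(\beta(\tau')-\beta(\tau)\big)=O\left(q^{\frac17}\right).
\]
This proves (i).

For $f$ as in (ii), the quotient $f/T_g$ is again a meromorphic function on $X_0(21)$ which vanishes at the infinite cusp. By the valence formula (applied to $T_g^3$, which has trivial character), the orders of $T_g$ in the local coordinates of $X_0(21)$ add up to $2\cdot32/12$. At each non-infinite cusp, both $f$ and $T_g$ have order at least $w/8$. The number of poles of $f/T_g$, counted with multiplicity, is therefore at most
\[
\frac{2\cdot32}{12}-\frac{21+7+3}8=\frac{35}{24}<2.
\]
A non-constant meromorphic function on a curve of genus one has at least two poles. So $f/T_g$ is constant, and $f=0$.
\end{proof}

\section{The Maass-Jacobi forms of Mathieu moonshine}\label{sec:M24}

The mock modular form $H$ has shadow proportional to $\eta^3$. Its completion $\widehat H$ is a harmonic Maass form of weight $1/2$ satisfying
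\begin{equation}\label{eq:H}
\widehat H=-2q^{-\frac18}+O(1),\qquad\big(\eta^3\widehat H\big)\big|\gamma=\eta^3\widehat H\quad\text{for all }\gamma\in\SL_2(\Z)
\end{equation}
(see, for example, \cite[\S3]{CD1}). For $g\in M_{24}$, the form $\phi_g$ of \cite{BDR} is
\[
\phi_g:=\left(\frac{T_g}{\eta^3}-\frac{\chi(g)}{24}\widehat H\right)\Theta.
\]
It has level $n$ and multiplier $\rho_g$, and its shadow is a multiple of the cusp form $\eta^3$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:theta} and \eqref{eq:H}, the coefficient of $\Theta$ in $\phi_g|_{1,2}\gamma$ is
\[
\frac{T_g|\gamma}{\eta^3}-\frac{\chi(g)}{24}\widehat H=q^{-\frac18}\left(T_g|\gamma+\frac{\chi(g)}{12}\right)+O(1).
\]
By Proposition \ref{prop:two}(i), this is $2q^{-1/8}+O(1)$ for $\gamma=I$, and it is $O(1)$ for $\gamma\notin\Gamma_0(n)$. So $\phi_g$ has the stated principal parts, by \eqref{eq:pp}.

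Suppose that $\phi$ has them too, and write $\phi-\phi_g=F\Theta$. Every $F_\gamma$ is bounded by \eqref{eq:pp}, and $F$ is holomorphic by Lemma \ref{lem:stokes}. The function $f:=\eta^3F$ satisfies $f|\gamma=\eta^3F_\gamma=O(q^{1/8})$ for all $\gamma\in\SL_2(\Z)$, and it lies in $M_2(g)$ by Lemma \ref{lem:theta}. Proposition \ref{prop:two}(ii) gives $f=0$, so $\phi=\phi_g$.
\end{proof}

The identification of $\phi_g$ with a Maass-Jacobi Poincar\'e series \cite[Corollary 6.2]{BDR} follows from Theorem \ref{thm:main} together with the convergence of that series \cite[Theorem 4.3]{BDR}. Convergence is a separate result, which we have neither used nor reproved. We close by explaining the convention on shadows.

\begin{remark}\label{rem:shadow}
Principal parts record only holomorphic terms, so they cannot determine a form whose non-holomorphic part is allowed to grow. To see this, consider harmonic forms of weight $1/2$ with at most exponential growth and with the transformation law of $\widehat H$. These correspond to vector-valued forms for a Weil representation on $\C[\Z/4\Z]$, so two results of Bruinier and Funke apply. Every weakly holomorphic form of weight $3/2$ with the multiplier of $\eta^3$ is a shadow \cite[Theorem 3.7]{BF}. Every finite sum $\sum_{\nu<0}c^+(\nu)q^\nu$ with exponents in $\Z-\frac18$ is the polar part of a form with cuspidal shadow \cite[Proposition 3.11]{BF}.

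Choose $F_1$ with shadow $\eta^3j$, where $j$ is the elliptic modular invariant. Choose $F_2$ with cuspidal shadow and with the same coefficients $c^+(\nu)$ as $F_1$ for $\nu<0$. If $e$ is the identity of $M_{24}$, then $\phi_e+(F_1-F_2)\Theta$ has the same principal part as $\phi_e$, but a different shadow. Alternatively, one may include every unbounded term of $F_\gamma$ in the principal part. The hypothesis on principal parts then forces the shadow to be cuspidal, and Theorem \ref{thm:main} holds with no convention.
\end{remark}

\end{document}
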